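# Bazykin's predator–prey system has at most two limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four-parameter predator–prey system of Bazykin, with logistic prey, Holling type II response and competition among predators. We prove that it has at most two periodic orbits in the positive quadrant, counted with multiplicity, whether they surround one equilibrium or several. The bound is attained. We also split the parameter space into three explicit regions, in which there are at most zero, one and two periodic orbits. The proof compares the two halves of an orbit with each other and with orbits of linear systems, which are controlled by a quadratic Dulac function.

## 1. Introduction and main results

In the 1970s A. D. Bazykin added competition among predators to the Rosenzweig–MacArthur model; see [1]. After scaling, his system is

$$
\dot x=x(K-x)-\frac{xy}{1+x},\qquad \dot y=y\,(q(x)-\delta y),\qquad q(x)=\frac{\beta x}{1+x}-\gamma, \tag{1}
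$$

with $K,\beta,\gamma,\delta>0$. We always work in $x,y>0$.

For $\delta=0$ there is at most one limit cycle, by a theorem of Cheng [5]. For $\delta>0$ there may be three equilibria, and (1) has become a textbook example in bifurcation theory [13, Ch. 8]. Its bifurcations were studied in [1] and by Hainzl [12]. Lu and Huang [14] proved that its Hopf bifurcations have codimension at most two, and that it has a degenerate Bogdanov–Takens point of focus type. The slow–fast regime is treated in [6]. These local and numerical studies produce two limit cycles, but give no upper bound. The uniform bound for polynomial vector fields in [16] is not explicit.

Broer and Gaiko [2] state a bound of two for a larger family, arguing with field rotations and the Wintner–Perko termination principle. Such an argument needs global control of the families of multiple cycles and of all their possible terminations. Reasoning of the same kind was used in [10] to claim a bound for Liénard systems that is false [9]. We do not regard it as settling the question, and we do not use it.

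To state our result, define $a,b>0$ by

$$
P(x):=2x^2+(\beta-\gamma-K+1)x-\gamma=2(x-a)(x+b).
$$

Put $k=K-1-2a$ and $\sigma=k/(1+a)$. If $k>0$, let

$$
\delta^*=\frac{ak}{(1+a)^2(K-a)},\qquad
b^*=\frac{\sigma\,(a^2-a-1-\sigma)}{a(\sigma^2+\sigma+2)+2\sigma+2}. \tag{2}
$$

If $k\le0$, let $\delta^*=b^*=0$. None of these numbers depends on $\delta$.

**Theorem 1.1.** *System (1) has at most two periodic orbits, counted with multiplicity. More precisely:*

1. *If $\delta<\delta^*$, it has at most one, which is hyperbolic and stable.*
2. *If $\delta\ge\delta^*$ and $b\ge b^*$, it has none.*
3. *If $\delta\ge\delta^*$ and $b<b^*$, it has at most two, counted with multiplicity. Two distinct ones are nested, the inner one unstable and the outer one stable.*
4. *If $K=9$, $\beta=10/3$, $\gamma=1$ and $\delta-1/16$ is positive and small, it has exactly two.*

**Corollary 1.2.** *Assume that (1) has only one positive equilibrium, and that it is hyperbolic. If it is unstable, there is exactly one limit cycle, and it attracts all nonconstant positive solutions. If it is stable and $b\ge b^*$, it is globally asymptotically stable.*

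We use several ideas from earlier work. Comparing the two halves of a Liénard orbit through the quotient of force and damping is classical [7, 8]. The idea of fitting a two-parameter model to each half orbit, and following the fit as the base line moves, comes from the proof of the two-cycle bound for quintic Liénard systems [15]. It was developed further in [3]. Those two papers use quadratic models in a single potential well. Since our cycles may surround a saddle, we fit linear systems instead. We handle them with a function quadratic in one variable whose logarithmic derivative gives the divergence, as in the Bendixson–Dulac method of [11]. For half-maps of linear systems this function appears in [4].

Section 2 contains the coordinates and the comparison lemmas. Items 1 and 2 are proved in Sections 3 and 4. Section 5 deals with linear systems, Section 6 proves a convexity property of (1), and Section 7 deduces item 3. Section 8 completes the proofs.

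## 2. Preliminary results

### 2.1. Arcs and three Liénard forms

A prime denotes $d/dx$. Set

$$
h=(1+x)(K-x),\qquad D=xh,\qquad N=\delta(1+x)h-xh',
$$
$$
G=P-N=(1+x)(q-\delta h),\qquad Q=2N-P.
$$

Periodic orbits lie in $0<x<K$. There, with $u=y/h$ and a change of time, (1) becomes

$$
\dot x=D\,(1-u),\qquad \dot u=u\,(P-Nu). \tag{3}
$$

The equilibria are the points $(x,1)$ with $G(x)=0$, and their trace is $-P(x)$.

An *arc* is a segment of an orbit that crosses $u=1$ exactly once, at its *tip* $x=x_t$, and has its two ends on a vertical line $x=\bar x$, its *base*, and off $u=1$. It is a left or right arc according as $x_t<\bar x$ or $x_t>\bar x$. We have $G<0$ at left tips and $G>0$ at right tips.

The vertical half-lines in $u<1$ and $u>1$ are transversals. Hence an orbit that leaves a vertical line and first returns to it, both times transversally, describes an arc. A periodic orbit consists of a left and a right arc, with any base between its tips.

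Let $F=\exp(-\int N/D)$. The orbits of (3) satisfy

$$
\frac{d}{dx}\Phi(Y)=-f(x)Y-g(x) \tag{4}
$$

in each of the following forms.

| Form | $Y$ | $\Phi(Y)$ | $f$ | $g$ |
|---|---|---|---|---|
| I | $1/u-1$ | $Y-\log(1+Y)$ | $P/D$ | $G/D$ |
| II | $1-u$ | $-Y-\log(1-Y)$ | $N/D$ | $G/D$ |
| III | $F(1-u)$ | $Y^2/2$ | $FQ/D$ | $F^2G/D$ |

Write the two branches of an arc as $Y=v(x)>0$ and $Y=-w(x)<0$. At the base define

$$
E=\Phi(v)-\Phi(-w)=\int_{\bar x}^{x_t}f\,(v+w)\,dx,\qquad
T=\int_{\bar x}^{x_t}f\Big(\frac1v+\frac1w\Big)dx. \tag{5}
$$

Let $\partial$ denote differentiation along the family of arcs with a fixed base, as the tip moves outwards. In each form $1/\Phi_Y-1/Y$ is constant, and $\partial\Phi(v)$ and $\partial\Phi(-w)$ have the same limit at the tip. So the variational equation of (4) gives

$$
\partial\Phi(-w)=e^{-T}\,\partial\Phi(v). \tag{6}
$$

Thus a periodic orbit has multiplier $\exp(T_l-T_r)$, where the subscripts refer to its left and right arcs. Since $\partial\Phi_{\rm III}=F^2u^2\,\partial\Phi_{\rm I}$, we also get

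$$
T_{\rm III}=T_{\rm I}-2\log\frac{1+v_{\rm I}}{1-w_{\rm I}}. \tag{7}
$$

By (5), each of $P,N,Q$ changes sign between the tips of a periodic orbit. In particular, all periodic orbits surround the point $(a,1)$, so they are nested.

### 2.2. Two comparison lemmas

Let $z=\int_{\bar x}^xf$. A *piece* is the part of an arc between its base and a vertical line on which $E=0$, provided that $f\neq0$ in between and $z$ increases away from the base. It is *complete* if it ends at the tip. Its *profile* is $\Lambda=g/f$, regarded as a function of $z$. On a piece,

$$
\frac{d\Phi(v)}{dz}=-\Lambda-v,\qquad \frac{d\Phi(-w)}{dz}=-\Lambda+w,\qquad \frac{dE}{dz}=-(v+w). \tag{8}
$$

Its *duration* is $\int(1/v+1/w)\,dz=\int dE/(vw)$. For a complete piece this is $T$.

In the next two lemmas, pieces 1 and 2 have the same $\Phi$, and piece 2 is complete.

**Lemma 2.1.** *If $v_1=v_2$ and $w_1\le w_2$ at $z=0$, and $\Lambda_1\ge\Lambda_2$ on the common range of $z$, then the pieces coincide and $\Lambda_1\equiv\Lambda_2$.*

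*Proof.* Scalar comparison in (8) gives $v_1\le v_2$ and $w_1\le w_2$. So piece 1 lies inside piece 2 in the $(z,Y)$-plane. The areas they enclose are $E_1(0)$ and $E_2(0)$, and $E_1(0)\ge E_2(0)$. ∎

**Lemma 2.2.** *Suppose that $E_1=E_2=E_0$ and $v_1\ge v_2$ at $z=0$, and that $\Lambda_1\to-\infty$ and $\Lambda_2\to+\infty$ as $z\to0$. Suppose also that*

$$
0<z_1<z_2,\quad \Lambda_1(z_1)=\Lambda_2(z_2)\quad\Longrightarrow\quad \frac{d\Lambda_1}{dz}(z_1)>\frac{d\Lambda_2}{dz}(z_2). \tag{9}
$$

*Then piece 1 has smaller duration than piece 2.*

*Proof.* Parametrize both pieces by $E$. At equal $E$, the differences $v_1-v_2$ and $w_1-w_2$ have the same sign. Since $d\Phi(v)/dE=(\Lambda+v)/(v+w)$, we have $v_1>v_2$ for $E$ slightly below $E_0$.

Suppose that $v_1=v_2$ at some $E\in(0,E_0)$, and take the largest such value. There $z_1<z_2$, by (8), and $\Lambda_1(z_1)\ge\Lambda_2(z_2)$. By (9), $\Lambda_1(z_1+z)>\Lambda_2(z_2+z)$ for $z>0$. This contradicts Lemma 2.1, applied to the remaining parts of the pieces. Hence $v_1w_1>v_2w_2$ on $(0,E_0)$. ∎

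### 2.3. Orbits that do not return

Consider left arcs with a base $\bar x\le a$, or right arcs with a base $\bar x\ge a$, in form I or III. Regard $T$ as a function of the value $v$ at the base, and put $T(v)=+\infty$ if no arc ends at $v$.

**Lemma 2.3.** *Every such arc satisfies*

$$
\Phi(-w)=\int_0^v e^{-T}\,d\Phi. \tag{10}
$$

*Between any two values of $v$ that correspond to arcs, $e^{-T}$ is continuous. Hence (10) defines a $C^1$ function $w(v)$ there.*

*Proof.* We treat left arcs; for right arcs reverse time. With the Dulac function $1/(Du^2)$, the divergence of (3) is $-P/(Du^2)$, which is positive for $x<a$. So the flow expands the measure $dx\,du/(Du^2)$.

The region bounded by an arc and its base has finite measure. Therefore the orbits that enter it and never leave carry zero flux. At most one orbit returns tangentially. So almost every point of $(0,w)$ is the end of an arc, and (10) follows from (6).

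Between two arcs, an orbit either forms an arc, which is an open condition, or stays between them forever. In the second case nearby arcs take arbitrarily long times, of which a bounded part is spent near the base. Hence $T_{\rm I}=\int|P|\,dt\to\infty$, and by (7) also $T_{\rm III}\to\infty$. ∎

## 3. Uniqueness and hyperbolicity for $\delta<\delta^*$

The cubic $N$ is positive at $0$ and at $K$, and has leading coefficient $-\delta$. Suppose that it has roots $0<n_0<n_1<K<n_2$, and put

$$
\zeta=\frac{(x-n_0)(n_2-n_1)}{(n_2-x)(n_1-n_0)},\qquad z=\int_{n_1}^x\frac ND,\qquad \psi=\Big|\frac{dz}{d\log\zeta}\Big|.
$$

Subscripts $\pm$ denote values at points $n_0<x_-<n_1<x_+<K$.

**Lemma 3.1.** *If $z_+\ge z_-$, or if $\zeta_+\zeta_-\ge1$, then $\psi_+>\psi_-$.*

*Proof.* Let $\theta=(x-n_1)/(n_1-n_0)$. Let $M$ and $L$ be its values at $K$ and $n_2$, and let $d=L-M$. The function

$$
N/D=\delta(1+1/x)-1/(1+x)+1/(K-x)
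$$

vanishes at $n_1$ and $n_2$. Hence

$$
\frac1{1+n_2}+\frac1{n_2-K}<\frac1{1+n_1}-\frac1{K-n_1}.
$$

This says that $(n_2-K)(K-n_1)>(1+n_1)(1+n_2)$. It follows that $dM>L+1$, that is,

$$
d>1,\qquad M>\frac{d+1}{d-1}. \tag{11}
$$

We have

$$
dz=m_0\,\frac{L-\theta}{M-\theta}\,\frac{\theta\,d\theta}{1+\theta},\qquad (L+1)\psi=m_0\Psi,\qquad \Psi=\frac{|\theta|(L-\theta)^2}{M-\theta},
$$

where $m_0$ is a positive multiple of $(x-n_0)^2/(x(1+x))$. Both $m_0$ and $(L-\theta)/(M-\theta)$ are increasing. Put

$$
\varphi(\theta)=\frac{\theta-\log(1+\theta)}{\theta^2}=\int_0^1\frac{\tau\,d\tau}{1+\tau\theta},\qquad H=\varphi\,\frac{M-\theta}{(L-\theta)^3}.
$$

Then $z<(L+1)\psi\Psi H$ for $\theta>0$, and the reverse inequality holds for $\theta<0$.

Assume that $\psi_+\le\psi_-$. Then $\Psi_+\le\Psi_-<(L+1)^2/(M+1)$. For $0<\theta<M$, the number $Z=(L-\theta)^2/(M-\theta)$ satisfies $Z\ge4d>4$ and $(L+1)^2/(M+1)<Z+\theta+1$. If $\theta\ge5/3$, the last quantity is at most $\theta Z=\Psi$. Hence $\theta_+<5/3$.

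For $\theta<\min(M,5/3)$ we have

$$
\frac3{L-\theta}-\frac1{M-\theta}\le\min\Big\{\frac{(\sqrt3-1)^2}{d},\ \frac2{M-\theta}\Big\}\le\frac25 .
$$

Indeed, either $d\ge1.35$, or $M>6.7$ by (11). So $e^{-2\theta/5}(M-\theta)/(L-\theta)^3$ is nonincreasing there.

The function $\varphi e^{2\theta/5}$ is log-convex. It equals $1/2$ at $0$ and $0.480\ldots$ at $5/3$. Hence it is at most $1/2$ on $[0,5/3]$ and at least $1/2$ on $(-1,0]$. Therefore $H_+\le H_-$, and $z_+<z_-$. This proves the first assertion.

By that assertion, along the pairs with $z_+=z_-$ we have $d\log(\zeta_+\zeta_-)/dz=1/\psi_+-1/\psi_-<0$. These pairs therefore satisfy $\zeta_+\zeta_-<1$. So $\zeta_+\zeta_-\ge1$ implies $z_+>z_-$. ∎

**Proposition 3.2.** *If $\delta<\delta^*$, there is at most one periodic orbit, and it is hyperbolic and stable.*

*Proof.* Here $N(a)=(\delta-\delta^*)(1+a)h(a)<0$, so $0<n_0<a<n_1<K<n_2$. We use form II, and first check that Lemma 2.2 applies at the bases $n_1$ and $n_0$. In both cases piece 1 lies over $(n_0,n_1)$ and piece 2 lies on the other side.

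*Base $n_1$.* The profile is

$$
\Lambda=\frac PN-1=C_0+\frac{C_-}{\zeta}+C_+\zeta+\frac{C_1}{\zeta-1},\qquad C_\pm>0,\quad C_1>0. \tag{12}
$$

It has the required limits at the base. If $\Lambda_+=\Lambda_-$, then $C_+<C_-/(\zeta_+\zeta_-)$. Hence

$$
\frac{d\Lambda}{d\log\zeta}=C_+\zeta-\frac{C_-}\zeta-\frac{C_1\zeta}{(\zeta-1)^2}
$$

is negative at $\zeta_-$, and its values at $\zeta_-$ and $\zeta_+$ have negative sum. Together with Lemma 3.1, this gives (9).

*Base $n_0$.* Replace $Y$, $f$, $\Phi(\cdot)$ by $-Y$, $-f$, $\Phi(-\,\cdot)$. The profile becomes $1-P/N$, which has the required limits. The function $P/N$ has degree three. It takes every negative value in each of $(-b,n_0)$, $(a,n_1)$ and $(n_2,\infty)$. So it takes each such value exactly once in each interval, with negative derivative in the first two. It is negative on $(0,n_0)$ and positive on $(n_0,a)$. At a common value of the two profiles we therefore have $d\Lambda_1/dz>0>d\Lambda_2/dz$.

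*Stability.* A periodic orbit crosses $x=n_0$ or $x=n_1$. If it crosses only one of these lines, it consists of two pieces based there. If it crosses both, $E$ has opposite signs on them, by (5). Cutting at the zero of $E$ in between, we get two pairs of pieces as above. In all cases Lemma 2.2 shows that the integral of $f(1/v+1/w)$ from the left tip to the right tip is positive. So the multiplier is less than one.

*Uniqueness.* Suppose that $\Gamma_1$ is a periodic orbit inside another one, $\Gamma_2$.

Assume first that $G$ has no zero between their left tips. Use form I with base $a$. Then $T_l$ is finite between the two orbits. By Lemma 2.3 and the stability just proved, the $C^1$ function $\Phi(-w_l(v))-\Phi(-w_r(v))$ has positive derivative at each of its zeros, including those with $T_r=\infty$. So it cannot have two zeros.

Otherwise let $x_s$ be the largest zero of $G$ between the left tips. Since $G$ is cubic, it has no zero between the right tips. Also $x_s>n_0$, because $G<0$ on $(0,n_0]$. So $\Gamma_1$ crosses $x=n_1$. Use form II with this base, and move both arcs of $\Gamma_1$ outwards, keeping their values of $E$ equal.

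As long as $v_l\ge v_r$, Lemma 2.2 gives $T_l<T_r$. Since $\partial\Phi(v)/\partial E=1/(1-e^{-T})$, the inequality $v_l\ge v_r$ persists. So the right arc stays inside $\Gamma_2$, and $T_r$ stays bounded. But $T_l\to\infty$ as the left tip tends to $x_s$, a contradiction. ∎

## 4. Non-existence of limit cycles for $\delta\ge\delta^*$ and $b\ge b^*$

From now on $t=x+b$, $s=x-a$ and $c=a+b$. The profile of form I is

$$
\lambda=\frac GP=\text{const}+\frac\delta2\,t+\frac{N(-b)}{2ct}-\frac{N(a)}{2cs}, \tag{13}
$$

where $N(-b)=\delta(1-b)^2(K+b)+b(K-1+2b)$.

**Proposition 4.1.** *If $\delta\ge\delta^*$ and there is a periodic orbit, then $k>0$, $b<b^*$ and $N(-b)<\delta c^3$.*

*Proof.* Since $N$ changes sign in $(0,K)$, we have $K>1$, and so $N(-b)>0$. By Lemma 2.1 there are $x_-<a<x_+$ in $(0,K)$ with

$$
\int_a^{x_-}\frac PD=\int_a^{x_+}\frac PD,\qquad \lambda(x_-)\le\lambda(x_+). \tag{14}
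$$

Decreasing $\delta$ lowers $\lambda(x_-)$ and raises $\lambda(x_+)$. So (14) also holds for $\delta=\delta^*$, and we work with that value.

If $k\le0$, then $\delta^*=0$ and $N(a)=-ak\ge0$, and (13) contradicts (14). Hence $k>0$ and $N(a)=0$. Now $\lambda$ is smooth and strictly convex on $(0,K]$. By (14), $\lambda\le\lambda(K)<1$ on $[x_-,K]$. Thus $N/P>0$ there, which means that $n_0<x_-<a=n_1$. Formula (12) holds with $C_1=0$.

Suppose that $\lambda'(a)\le0$, that is, $C_+\le C_-$. The involution $\zeta\mapsto C_-/(C_+\zeta)$ preserves $P/N$ and $|d\log\zeta|$. By (14) it maps $(x_-,a)$ into $(a,x_+)$, and by Lemma 3.1 it increases $\psi$ there. Since $|P/D|\,|dx|=(P/N)\,\psi\,|d\log\zeta|$, this contradicts the equality in (14).

Hence $\lambda'(a)>0$. By (13) this means $N(-b)<\delta c^3$, an inequality that persists when $\delta$ increases. It also means $cN''(a)<2N'(a)$. For $\delta=\delta^*$,

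$$
N'(a)=\frac{a(\sigma^2+2\sigma+2)}{1+\sigma}-\sigma,\qquad
\frac{N''(a)}2=\frac{a(\sigma^2+\sigma+2)+2\sigma+2}{(1+a)(1+\sigma)},
$$

and the last inequality becomes $b<b^*$. ∎

## 5. Comparison with linear systems

In this section $\Phi=Y^2/2$. A complete piece is then a solution of $z_{\tau\tau}+z_\tau+\Lambda(z)=0$ that leaves $z=0$ with speed $v$ and returns after time $T$ with speed $w$. When $T>0$ and $v>w$, put

$$
r=\frac vw,\qquad J=E\,\frac{\partial T}{\partial E},\qquad n=\frac1{e^T-1},\qquad s_0=2\sinh\frac T2,\qquad c_0=\cosh\frac T2 .
$$

Move the base along a fixed arc, and let a dot denote $d/dT$. By (6), $v\,\partial v=(1+n)\partial E$ and $w\,\partial w=n\,\partial E$. Differentiating (5) and using (8), we obtain

$$
\frac{\dot r}r=1-\Lambda\Big(\frac1w-\frac1v\Big),\qquad
\dot J=\Big(\frac1{r-1}-n\Big)J-\frac{r-1}2\Big(\frac{1+n}{r^2}+nr\Big). \tag{15}
$$

The second equation does not contain the profile. For a complete piece,

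$$
J=\frac{r^2-1}{2r}\,\frac{e^{T/2}\phi(T)}{s_0}, \tag{16}
$$

where $\phi$ solves the variational equation with $\phi(0)=0$, $\phi_\tau(0)=1$. This follows from $\partial T/\partial v=\phi(T)/w$.

Near the tip $r=1+T/3+O(T^2)$, so $1/(r-1)-n=2/T+O(1)$. An integrating factor then gives the following rule.

(∗) *If $X=O(T^3)$ and $\dot X-\big(\frac1{r-1}-n\big)X$ has a constant strict sign, then $X$ has that sign.*

We now take $\Lambda=A+Bz$. Let $S(T)$ solve $\ddot S=(\frac14-B)S$, $S(0)=0$, $\dot S(0)=1$. Put

$$
C=\dot S,\qquad I_\pm=\int_0^Te^{\pm(T-\tau)/2}S(\tau)\,d\tau,\qquad \Delta=I_+-I_-.
$$

Then $I_++I_-=2\dot\Delta$ and

$$
BI_\pm=e^{\pm T/2}-C\mp S/2,\qquad B\Delta=s_0-S,\qquad B\dot\Delta=c_0-C. \tag{17}
$$

In particular $\Delta$, $\dot\Delta$ and $I_+$ are positive. On the set

$$
\mathcal D=\{(B,T):\ T>0,\ (B-\tfrac14)T^2<4\pi^2,\ I_->0\}
$$

define

$$
R=\frac{I_+}{I_-},\qquad \mathcal J=\frac{R^2-1}{2R}\,\frac S{s_0}.
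$$

The solution with initial speed $v$ is $z=v\phi-A\int_0^\tau\phi$, with $\phi=e^{-\tau/2}S(\tau)$. So for $(B,T)\in\mathcal D$, every positive multiple $(v,w,A)$ of $(I_+,I_-,S)$ gives a complete piece of duration $T$. It has a single turning point, because $z_\tau$ has at most two zeros in $[0,T]$. For this piece $r=R$ and $J=\mathcal J$. Moving its base towards the tip gives pieces of the same kind with the same $B$. Hence $R$ and $\mathcal J$ satisfy (15).

The Dulac function

$$
V=\Lambda^2+\Lambda Y+BY^2
$$

satisfies $V_\tau=-V$ along solutions. Write $V(Y)$ for its value at the base, and normalize $(v,w,A)=(I_+,I_-,S)$. Then $V(-w)=e^{-T}V(v)$, while $V(v)-V(-w)=(v+w)s_0$ by (17). Therefore

$$
V(v)=e^{T/2}(v+w),\qquad V(-w)=e^{-T/2}(v+w). \tag{18}
$$

**Lemma 5.1.** *On $\mathcal D$ we have $R_T>0$, $R_B>0$ and $\mathcal J_B<0$.*

*Proof.* *The sign of $R_T$.* We have $R_T/R=\Theta/(I_+I_-)$, with $\Theta=I_+I_--S\Delta$. If $S\le0$, this is positive. If $S(T)>0$, then $S>0$ on $(0,T]$. In that case $\Theta>0$ follows from $\ddot\Theta=s_0S$ and $\Theta(0)=\dot\Theta(0)=0$.

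*The sign of $R_B$.* Since $(R-1)/(R+1)=\Delta/(2\dot\Delta)$, we need $\mathcal W=\Delta_B\dot\Delta-\Delta\dot\Delta_B>0$. From $\ddot\Delta=(\frac14-B)\Delta+s_0$ we get the convolution formula $\Delta_B=-S*\Delta$. Hence

$$
\mathcal W=\int_0^TS(T-\tau)\big[\dot\Delta(\tau)\Delta(T)-\Delta(\tau)\dot\Delta(T)\big]d\tau .
$$

If $S(T)>0$, this is positive because $R_T>0$.

If $S(T)\le0$, put $\nu^2=B-\frac14$, so that $\nu T\ge\pi$. By (17),

$$
2\nu^2B^2\mathcal W=S(c_0-C)+T(1-Cc_0)-T\nu^2Ss_0 .
$$

The condition $I_->0$ gives $1-Cc_0>|S|c_0/2$. So the right side exceeds $|S|\,(Tc_0/2+\pi^2s_0/T-c_0-1)$. The last factor is positive, as one sees separately for $T\le2$ and $T\ge2$.

*The sign of $\mathcal J_B$.* Differentiating (15) with respect to $B$ gives

$$
\dot{\mathcal J}_B-\Big(\frac1{r-1}-n\Big)\mathcal J_B=-\frac{\mathcal H R_B}{2s_0},
$$
$$
\mathcal H=\frac{(r+1)S}{r(r-1)}+e^{T/2}\,\frac{2-r}{r^3}+e^{-T/2}(2r-1),
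$$

where $r=R$. As $T\to0$,

$$
\frac{R-1}{R+1}=\frac T6+\frac{(2B-1)T^3}{360}+O(T^5), \tag{19}
$$

so $\mathcal J_B=O(T^3)$. By (∗) it suffices to prove that $\mathcal H>0$. By (18),

$$
(v+w)\mathcal H=2\Big(r-1+\frac1r\Big)V(-w)+\frac{(r+1)^2}{r(r-1)}\,Aw+\frac{(2w-v)(v+w)}{v^3}\,A\Theta .
$$

If $A\ge0$, then $0<\Theta\le vw$. So the last two terms have a nonnegative sum, and the first is positive.

If $A<0$ and $r\ge2$, the third term is nonnegative. Moreover $B>1/4$, so $V(-w)\ge2|A|w$. The first two terms add up to at least $(6-\frac92)|A|w$.

If $A<0$ and $r<2$, then (17) gives

$$
\frac{r+1}{r-1}\le\frac{2(c_0+1)}{s_0+|S|}<\coth\frac T4 .
$$

Hence $e^{T/2}<r<2$ and $c_0<5/4$. Also $|S|\le1/\nu<s_0/3$. From the definition of $\mathcal H$,

$$
r\mathcal H>-\frac98+\frac{2-r}4+2r-1>0. \qquad ∎
$$

For fixed $T$, the quotient $\Delta/(2\dot\Delta)$ tends to $0$ as $B\to-\infty$. It increases wherever it is less than $1$, and it exceeds $1$ when $(B-\frac14)T^2=4\pi^2$. So for all $r>1$ and $T>0$ the equation $R(B,T)=r$ has a unique solution $B(r,T)$, which is smooth and decreasing in $T$.

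Thus any data $v>w>0$, $T>0$ determine a linear profile $A+Bz$ with a complete piece having these data. We call it the *fit*. Locally uniformly in $r>1$,

$$
\lim_{T\to0}B(r,T)=+\infty,\qquad \lim_{T\to\infty}B(r,T)=B_\infty(r):=-\frac r{(r-1)^2}. \tag{20}
$$

The first limit follows from (19). The second holds because, for $B<0$, $R$ tends to $(\sqrt{1-4B}+1)/(\sqrt{1-4B}-1)$ as $T\to\infty$.

**Proposition 5.2.** *Consider an arc with $T>0$ that satisfies one of the following conditions.*

*(a) It is a complete piece, with $\Lambda_{zz}>0$.*

*(b) It starts with a piece on which $\Lambda_{zz}>0$. When the base is moved along this piece, $T$ vanishes at a point where $E>0$ and $\partial T<0$.*

*Then its fit satisfies $\partial B>0$. For a complete piece with $\Lambda_{zz}<0$ we have $\partial B<0$.*

*Proof.* Move the base along the arc, and take the fit $(A,B)$ at each position. Subtracting the equations (15) for the arc and for the linear system gives

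$$
R_B\dot B=-r\Big(\frac1w-\frac1v\Big)(\Lambda-A),\qquad
\dot X-\Big(\frac1{r-1}-n\Big)X=\mathcal J_B\dot B, \tag{21}
$$

where $X=\mathcal J(B,T)-J$ and $\Lambda$ is evaluated at the moving base. We claim that $\Lambda>A$ throughout.

At a point where $\Lambda=A$, we must have $\Lambda_z<B$. Otherwise convexity would put the profile strictly above the fit, contrary to Lemma 2.1. At such a point $v,w,T$ have the same derivatives as along the linear piece, so $dA/dz=B$. Hence every zero of $\Lambda-A$ is a crossing from negative to positive as $T$ increases. If the claim fails, then $\Lambda<A$, and so $\dot B>0$, for all small $T>0$.

In case (b) this is impossible, because $B\to+\infty$ as $T\to0$, by (20).

In case (a), compare the arc with the orbit through the same tip for the tangent line of $\Lambda$ there. With $\tau=0$ at the tip, the two solutions differ by $O(\tau^6)$ and their velocities by $O(\tau^5)$. So their ratios $r$ differ by $O(T^4)$. By (19), $B$ tends to the slope of $\Lambda$ at the tip as $T\to0$. For small $T$ we would then have $A>\Lambda$, with $B$ larger than every slope of the profile. This again contradicts Lemma 2.1, and the claim follows.

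Thus $\dot B<0$, and the right side of the second equation in (21) is positive. In case (a), $X=O(T^3)$ by (16), so $X>0$ by (∗). In case (b), $J\to-\infty$ as $T\to0$, while $\mathcal J$ is bounded below because $S\ge-T$. So again $X>0$. By (21) the strict inequality extends to the original base, even if $\Lambda$ is unbounded there.

Finally fix the base. By (6), $\partial r/\partial E$ is the same for the given system and for the fitted linear one. Differentiating $r=R(B,T)$ for both gives

$$
R_B\,\partial B=R_T\,X\,\partial E/E>0.
$$

In the concave case the inequalities are reversed. ∎

## 6. Convexity of the profiles

In this section and the next, $\delta\ge\delta^*$ and (1) has a periodic orbit. So Proposition 4.1 applies. Write

$$
Q=2\delta\,(sU+\varepsilon t),\qquad \varepsilon=\frac{N(a)}{\delta c}\ge0,\qquad U=(x-\xi_0)(\xi_2-x).
$$

Comparing coefficients gives

$$
\xi_0+\xi_2=\frac1\delta+K-2-a,\qquad \xi_0\xi_2=\frac Ka+\frac b\delta\Big(1-\frac{N(a)}{ac}\Big). \tag{22}
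$$

We shall see that these roots are real. Put

$$
\hat a=1+a,\quad \hat K=1+K,\quad \chi=\frac k{\hat K},\quad \omega=\frac{q(K)}K,\quad \tilde b=\frac{b(K-a)}K,\quad m=a-1-\frac1a .
$$

### 6.1. Bounds for the parameters

By (2), $0<b<m/(1+\sigma+2/\sigma+2/a)$. Also $K/(K-a)=1+a/(\hat a(1+\sigma))$. Since $\sigma+2/\sigma\ge2\sqrt2$ and $2/a+a/\hat a>1$, we obtain

$$
a>1.6,\qquad b<0.262\,m,\qquad \tilde b<0.208\,m. \tag{23}
$$

From $P(K)=(1+\omega)K\hat K$ we get

$$
(1-\omega)\hat K=2(\hat a-\tilde b),\qquad \omega=\chi+2\tilde b/\hat K,\qquad 0<\omega<1. \tag{24}
$$

By (13) and Proposition 4.1, $\lambda$ is increasing on $(a,K)$. We claim that

$$
\delta\hat K^2<4\omega K. \tag{25}
$$

The maximum $\hat K^2/4$ of $h$ is attained at $x_v=(K-1)/2>a$, so (25) says that $\delta h(x_v)<q(K)$. At the highest point of the periodic orbit, $\delta y=q(x)<q(K)$. If the orbit reaches $x=x_v$, it has a point there with $y\ge h(x_v)$, and (25) follows. If it does not, then $\lambda(x_v)>0$, because $\lambda>0$ at the right tip. Then $\delta h(x_v)<q(x_v)<q(K)$.

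**Lemma 6.1.** *We have $0<\xi_0<a$ and $\xi_2>K$. With $\mathcal L=(D'-P)/D$,*

$$
\mathcal N:=\frac{3U'}U-\frac1{t+c}-\mathcal L>0\qquad\text{on }(\xi_0,K).
$$

*Proof.* *Step 1: an upper bound for $\xi_0$.* Put

$$
\mu=\frac{1/\delta-1}{(1-\omega)K},\qquad \vartheta(\xi)=\frac{\tilde b+\xi+(1-\omega)/2}{(1-\omega)K}.
$$

By (25),

$$
\mu>\frac1{4\omega(1-\omega)}+\frac{1-2\omega}{2\omega(1-\omega)K}.
$$

If $\omega\ge\frac12$, then $(1-\omega)K>4$ by (23) and (24). In that case $\mu>1+(2\omega-1)^2-(2\omega-1)/4$. Hence

$$
\mu>\frac1{4\omega(1-\omega)}\quad\text{if }\omega\le\tfrac12,\qquad\qquad \mu>0.98\quad\text{if }\omega\ge\tfrac12. \tag{26}
$$

By (24),

$$
1/\delta-2-a-\xi=(1-\omega)K\big(\mu-\tfrac12-\vartheta(\xi)\big). \tag{27}
$$

Let $\bar\xi=b+1/a$. By (23),

$$
1.6\,\tilde b+\bar\xi+0.8(1-\omega)<0.6\,m+1/a+0.8<0.6\,\hat a,
$$

which means that $\vartheta(\bar\xi)<0.3$. So (27) is positive at $\bar\xi$. Also $K-2-a>a-1>\bar\xi$. By (22),

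$$
U(\bar\xi)\ge\frac1a\Big(\frac1\delta-2-a-\bar\xi\Big)+b\,(K-2-a-\bar\xi)>0.
$$

Thus the roots are real and $\xi_0<\bar\xi<a$. Put $\vartheta=\vartheta(\xi_0)<0.3$. Then

$$
d:=\frac{\xi_2-K}K=(1-\omega)\big(\mu-\tfrac12-\vartheta\big)>0.
$$

*Step 2: a lower bound for $\xi_0$.* Since $h(a)=(1-\chi^2)\hat K^2/4$, inequality (25) gives $\delta h(a)<(1-\chi^2)\omega K$. Also $\omega K<k+b(1+\chi)$ and $k=2\chi\hat a/(1-\chi)$. Hence

$$
\frac{N(a)}{\hat a}<\frac{2\chi(1-\hat a\chi^2)}{1-\chi}+b(1+\chi)(1-\chi^2)<1+1.2\,b .
$$

Here we used $\hat a>2$ and $(1+\chi)(1-2\chi)^2\ge0$. As $ac=\hat a+a(m+b)$, it follows from (23) that $N(a)<ac$. So $\xi_0>0$ and $\vartheta>0$.

We claim that

$$
j:=1+\frac{2\hat a(1-b)}{\hat K}+3\xi_0>0 .
$$

This is clear if $b\le1$. Let $b>1$. By (23), $bN(a)/(ac)<0.208\,(2+1.2\,b)$, so $\delta\xi_0\xi_2>\frac34(b-1)$. Moreover $\delta\xi_2<1+\delta(K-a)$, so

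$$
\frac{2\hat a}{\hat K}\,\delta\xi_2<1-\chi+2\omega(1-\chi^2)<1+\chi-2\chi^3+\frac{4\tilde b}{\hat K}<2 .
$$

Hence $3\xi_0>2\hat a(b-1)/\hat K$, which proves the claim.

*Step 3: reduction to a quadratic form.* Partial fractions give

$$
\mathcal L=\frac{3-\omega}x-\frac{j-3\xi_0}{x(1+x)}-\frac{2+\omega}{K-x},\qquad j-3\xi_0=2-\omega-2(b-\tilde b).
$$

We have

$$
\frac1{x-\xi_0}\ge\frac1x+\frac{\xi_0}{x(1+x)},\qquad \frac1{t+c}-\frac j{x(1+x)}\le\frac1{t+c+j}.
$$

By (24), $t+c+j=x+K\ell$, where $\ell=(1-\omega)(\frac12+3\vartheta)$. With $\theta=x/K$ we get

$$
K\mathcal N\ge\frac\omega\theta+\frac{2+\omega}{1-\theta}-\frac1{\theta+\ell}-\frac3{1+d-\theta}.
$$

Over the common denominator, the numerator of the right side is

$$
\omega\ell(1+d)(1-\theta)^2+\big[2(1+\omega)\ell d-(1-\omega)(1+\ell+d)\big]\theta(1-\theta)+(2+\omega)(1+\ell)d\,\theta^2 .
$$

Put $\rho=\ell d/(1+\ell+d)$. This form is positive on $(0,1)$ if

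$$
2(1+\omega)\rho+2\sqrt{\omega(2+\omega)\rho(1+\rho)}>1-\omega .
$$

The left side increases with $\rho$. Equality holds at $\rho=(1-\omega)^2/\Sigma$, where $\Sigma=(\sqrt{2+\omega}+\sqrt{3\omega})^2$. So it remains to prove that

$$
\Sigma\,\big(\tfrac12+3\vartheta\big)\big(\mu-\tfrac12-\vartheta\big)-1-(1-\omega)(\mu+2\vartheta)>0. \tag{28}
$$

*Step 4: proof of (28).* The left side is increasing in $\mu$ and concave in $\vartheta$. So we may use the bounds (26) and check only $\vartheta=0$ and $\vartheta=0.3$.

If $\omega\ge\frac12$, then $\Sigma>7.8$, and the two values exceed $1.87-1.49$ and $1.96-1.79$.

If $\omega\le\frac12$, then $\Sigma\ge2+11.5\,\omega$, since $\Sigma$ is concave. Up to positive factors, the two values are at least

$$
1.5-11\omega+23\omega^2\qquad\text{and}\qquad 1.8+1.74\,\omega-33.76\,\omega^2+49.12\,\omega^3 .
$$

The first has negative discriminant. The second exceeds $49.12\,(\omega-0.43)^2(\omega+0.17)$ on $[0,\frac12]$. ∎

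### 6.2. The profile of form III

We have $Q=(1-2\lambda)P$, and $\lambda\le\lambda(K)=\omega/(1+\omega)<\frac12$ on $(a,K]$. So $Q>0$ there, and $Q(x_-)<0$ by (14). Since $Q(0)>0$ and $Q(a)\ge0$, the cubic $Q$ has roots

$$
0<x_0<x_-<x_1\le a<K<x_2 .
$$

By (13), $\lambda$ is convex on $(0,a)$. As $\lambda(x_0)=\frac12>\lambda(x_-)$, we get $\lambda'<0$ on $(0,x_0]$.

**Proposition 6.2.** *In form III with base $x_1$, we have $\Lambda_{zz}>0$ on $(x_0,x_1)$ and $\Lambda_{zz}<0$ on $(x_1,K)$.*

*Proof.* Let $\eta=P/Q$. Then $\Lambda=F(\eta-1)/2$, and

$$
\Lambda_z=\frac{1-\eta^2}4+\frac{D\eta'}{2Q},\qquad
(\Lambda_z)'=\frac{D}{2Q}\,\mathcal B,\qquad \mathcal B=\eta''+\Big(\mathcal L-\frac{Q'}Q\Big)\eta' .
$$

So $\Lambda_{zz}$ has the sign of $\mathcal B$.

Put $\kappa=U/t$ and $\Pi=N(-b)/(\delta c)\in(0,c^2)$. Then $\kappa$ is concave, $p:=-\kappa'=1-\Pi/t^2$, and $1/\eta=\delta(\kappa+\varepsilon/s)$. With $e=\varepsilon/s^2$,

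$$
\frac{\mathcal B}{\delta\eta^2}=\frac{2(1-p)}t-\frac{2e}s+(p+e)\Big(\mathcal L-\frac1s-\frac1t\Big)+\frac{3(p+e)^2}{\kappa+es}=\mathcal R+e\,\mathcal C,
$$

where

$$
\mathcal R=\frac{2(1-p)}t+p\Big(\mathcal L-\frac1s-\frac1t\Big)+\frac{3p^2}\kappa=\frac{2(\Pi-c^2)}{t(t^2-c^2)}-p\,\mathcal N,
$$
$$
\mathcal C=\mathcal L-\frac1t-\frac{3(\kappa-ps)^2}{\kappa\,(s\kappa+\varepsilon)} .
$$

*The interval $(x_0,x_1)$.* Here $s<0$ and $s\kappa+\varepsilon<0$, so $\kappa>0$. Also

$$
\mathcal L=\frac1x+\frac1{1+x}-\frac1{K-x}-\frac PD>\frac1t ,
$$

so $\mathcal C>0$. If $p>0$, the first expression for $\mathcal R$ is positive. If $p\le0$, the second is positive by Lemma 6.1.

*The interval $(a,K)$.* Here $p>0$ and $\kappa>0$, so $\mathcal R<0$. Put $\varpi=p/\kappa$. Lemma 6.1 gives $\mathcal L-1/t<2/t-3\varpi$. From $Q(x_1)=0$ and the concavity of $\kappa$,

$$
\varepsilon=(a-x_1)\kappa(x_1)\le c\,\kappa\,(1+\varpi t).
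$$

Therefore

$$
t\,\mathcal C<2-3\varpi s-3\varpi c-\frac{3(1-\varpi s)^2}{1+\varpi c}.
$$

This is negative if $\varpi s\ge1$. Otherwise it is at most $2-3\varpi s-3(1-\varpi s)^2\le-\frac14$.

*The interval $(x_1,a]$, when $\varepsilon>0$.* Let $d_i=|x-x_i|$, so that $d_1<d_0$. Partial fractions give $\eta=m_0-m_1+m_2\le0$, where $m_i$ is a positive constant divided by $d_i$. Eliminating $m_1$, we get

$$
\eta'=\frac{|\eta|}{d_1}+m_0\Big(\frac1{d_1}-\frac1{d_0}\Big)+m_2\Big(\frac1{d_1}+\frac1{d_2}\Big)>0,
$$
$$
-\frac{\eta''}2=\frac{|\eta|}{d_1^2}+m_0\Big(\frac1{d_1^2}-\frac1{d_0^2}\Big)+m_2\Big(\frac1{d_1^2}-\frac1{d_2^2}\Big)\ge\eta'\Big(\frac1{d_1}-\frac1{d_2}\Big).
$$

Hence $\mathcal B<\eta'\,(\mathcal L-3/d_1+3/d_2)$. Since $U(x_1)>0>U(x_2)$, we have $\xi_0<x_1$ and $\xi_2<x_2$. So $\mathcal B<-\eta'\mathcal N<0$. ∎

## 7. At most two limit cycles for $\delta\ge\delta^*$

Left arcs may cross the line $x=x_0$, where the damping of form III changes sign. The next lemma shows that Proposition 5.2 still applies to them.

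**Lemma 7.1.** *Consider left arcs in form III with base $\bar x\in(x_0,x_1]$.*

*(i) If the tip lies to the left of $x_0$, then $\partial T<0$.*

*(ii) If $T\ge0$, then $E>0$.*

*Proof.* (i) We first use form I, with the base moving from the tip to $x_0$. On this range $\lambda_z>0$ and $\partial E>0$. Put

$$
\Omega=(w-\lambda)\,\partial\Phi(v)+(v+\lambda)\,\partial\Phi(-w),\qquad \mathcal M=\frac{\partial E}{vw}-\partial T .
$$

By (8),

$$
-\frac{d\Omega}{dz}=\lambda_z\,\partial E+\Big(\frac{1+v}v-\frac{1-w}w\Big)\Omega,\qquad
-\frac{d\mathcal M}{dz}=\frac\Omega{vw}\Big(\frac{1+v}{v^2}+\frac{1-w}{w^2}\Big).
$$

Clearly $\Omega\to0$ at the tip, and so does $\mathcal M$. To see the latter, write $E$ and $T$ as smooth functions of the tip and of $\varsigma=\sqrt{\bar x-x_t}$. The derivatives in $\varsigma$ cancel in $\mathcal M$, because $dE=vw\,dT$ along an arc. The remaining terms are $O(\varsigma)$, since $E$, $vw$ and $T$ have orders $\varsigma^3$, $\varsigma^2$ and $\varsigma$.

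Hence $\Omega>0$ and $\mathcal M>0$. At $x_0$ we have $\lambda=\frac12$, and (7) gives

$$
\partial T_{\rm III}=-\mathcal M-\frac{2\Omega}{vw}<0 .
$$

The contribution of $(x_0,\bar x)$ to $T_{\rm III}$ is $\int|f|(1/v+1/w)\,dx$, which also decreases as the arc grows.

(ii) At a zero of $T(v)$ the tip lies to the left of $x_0$, so $T$ decreases there. By Lemma 2.3, once $T\le0$ it is negative on all larger arcs. So $T(v)\ge0$ implies $T>0$ on $(0,v)$, and (10) gives $w<v$. ∎

**Proposition 7.2.** *If $\delta\ge\delta^*$, there are at most two periodic orbits, counted with multiplicity. If there are two, the inner one is unstable and the outer one is stable.*

*Proof.* Every periodic orbit crosses $x=a$ and a zero of $Q$, so it crosses $x=x_1$. Use form III with this base. Take any finite set of periodic orbits. Let $I$ be a compact interval of values of $v$ containing them in its interior, whose end points correspond to arcs on both sides.

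On $(x_1,K)$ the function $G$ has at most one zero. Indeed, $\lambda>\frac12$ on $(x_1,a)$ and $\lambda$ increases on $(a,K)$. So a right arc exists for every $v\in I$. By Propositions 5.2 and 6.2, its fitted slope $B_r(v)$ has negative derivative.

On the left, extend $w_l$ by Lemma 2.3 and put $r_l=v/w_l$. As in Lemma 7.1(ii), the set $\{T_l\le0\}$ is a final subinterval of $I$, possibly empty, and $r_l>1$ before it. Define

$$
B_l=\begin{cases}B(r_l,T_l)&\text{if }0<T_l<\infty,\\ B_\infty(r_l)&\text{if }T_l=\infty,\\ +\infty&\text{if }T_l\le0.\end{cases}
$$

By (20), $B_l$ is continuous where it is finite. Where $0<T_l<\infty$, it has positive derivative, by Propositions 5.2 and 6.2 and Lemma 7.1.

At a point with $T_l=\infty$, formula (10) gives $dr_l/dv>0$. Since $B_\infty$ is increasing and $B_l\ge B_\infty(r_l)$, the function $B_l$ is larger immediately to the right of such a point. Hence $B_l$ is strictly increasing where it is finite. So $B_l-B_r$ vanishes at most once, and can change sign only from negative to positive.

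Periodic orbits are zeros of the $C^1$ function

$$
\Xi(v)=w_l^2-w_r^2,\qquad \frac{d\Xi}{dv}=2v\,(e^{-T_l}-e^{-T_r}).
$$

At every zero of $\Xi$ we have $r_l=r_r$. Since $B(r,T)$ decreases with $T$, the derivative $d\Xi/dv$ has there the sign of $B_l-B_r$. So $\Xi$ has at most one zero where $B_l<B_r$, and at most one where $B_l>B_r$. These zeros are simple. If they are periodic orbits, the first is unstable and the second is stable.

Suppose finally that $\Xi$ vanishes at a point where $B_l=B_r$. There $T_l=T_r$ and $\partial r_l=\partial r_r$. Since $\partial B_l>0>\partial B_r$, Lemma 5.1 gives $\partial T_l<\partial T_r$. So this zero is a nondegenerate minimum of $\Xi$, and the orbit has multiplicity two. A nearest zero to its right would have $d\Xi/dv\le0$, and a nearest zero to its left would have $d\Xi/dv\ge0$. Both are impossible. ∎

## 8. Proof of Theorem 1.1 and Corollary 1.2

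Items 1, 2 and 3 of the theorem follow from Propositions 3.2, 4.1 and 7.2.

For the remaining statements, note that positive solutions of (1) are bounded in forward time. If there is a positive equilibrium, then $(0,0)$ and $(K,0)$ are saddles whose stable manifolds lie on the axes, and they belong to no bounded graphic. So the $\omega$-limit sets of positive solutions lie in the open quadrant.

For item 4 we have $a=3$, $b=1/6$ and $\delta^*=1/16$. At $\delta=\delta^*$,

$$
16\,G=(x-3)\Big(x^2-4x+\frac{25}3\Big),\qquad \lambda=\frac{x^2-4x+25/3}{32\,(x+1/6)} .
$$

So the only positive equilibrium has purely imaginary eigenvalues, and $\lambda'(3)>0$. Lemma 2.1, in form I, gives $w_r(v)>w_l(v)$ for small $v$. Thus nearby orbits spiral outwards.

Fix one such $v$. For $\delta$ slightly larger than $1/16$, the return map still moves $v$ outwards, while the equilibrium is unique and stable. By the Poincaré–Bendixson theorem there is a periodic orbit on each side of $v$. By item 3 there are exactly two.

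For the corollary, let $x^*$ be the only zero of $G$ in $(0,K)$. The trace there is $-P(x^*)$. So the equilibrium is unstable exactly when $x^*<a$. This forces $N(x^*)<0$, and hence $a<K$, since $P(K)=G(K)+N(K)>0$. Thus instability is equivalent to $N(a)=-G(a)<0$, that is, to $\delta<\delta^*$. Both statements now follow from items 1 and 2 and the Poincaré–Bendixson theorem. ∎
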